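\documentclass[11pt,reqno,oneside]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\numberwithin{equation}{section}
\def\o{\Omega}
\def\a{\alpha}
\def\b{\beta}
\def\R{\mathbb R}
\def\uu{\mathbf u}
\def\vv{\mathbf v}
\def\ff{\mathbf f}
\def\one{\mathbf 1}
\DeclareMathOperator{\di}{div}
\DeclareMathOperator{\cu}{\mathbf{curl}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Stokes equations in planar H\"older-$\alpha$ domains]{Optimal regularity for the Stokes equations\\ in planar H\"older-$\alpha$ domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The classical proof that the Stokes pressure belongs to $L^2$ uses a bounded right inverse of the divergence. A H\"older-$\a$ domain need not have one, and the known substitutes place the pressure in weighted spaces which deteriorate as $\a$ decreases.

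We prove that in the plane this loss comes only from rough forces. In every planar H\"older-$\a$ domain, $0<\a<1$, a square integrable force produces a pressure in $L^q$ for all $q<2+2\a$. The problem is well posed in the unweighted space $H^1_0\times L^2_0$ as soon as $d^\a\ff\in L^2$, where $d$ is the distance to the boundary. Both exponents are optimal, and the endpoint $q=2+2\a$ fails for a smooth force.

For the velocity no modulus of continuity is needed. In every bounded planar domain with continuous boundary we obtain $H^{1+s}$ regularity for $s<1/2$ and well posedness in $W^{1,q}_0$ for $4/3<q<4$. These ranges are also optimal. We give applications to the Navier--Stokes equations and to the right inverse of the divergence of least energy.
\end{abstract}
\maketitle

\section{Introduction}

Let $\o\subset\R^2$ be a bounded domain and let $d$ be the distance to its complement. We consider the Stokes equations
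\begin{equation}\label{stokes}
-\Delta\uu+\nabla p=\ff,\qquad \di\uu=0\quad\text{in }\o,\qquad \uu=0\quad\text{on }\partial\o .
\end{equation}
A velocity of finite energy exists in any domain, but in general the pressure is only locally square integrable. The mixed variational formulation, on which most of the numerical analysis of \eqref{stokes} rests, requires $p\in L^2_0(\o)$, the subscript indicating mean value zero.

This property holds for every $\ff\in H^{-1}(\o)^2$ exactly when $\di:H^1_0(\o)^2\to L^2_0(\o)$ is onto. Such is the case in Lipschitz domains (see \cite{GGS} for a recent account) and in John domains \cite{ADM}, but not in the presence of an external cusp. In Lipschitz domains much more is known. Rellich identities and layer potentials give half a derivative of additional regularity \cite{FKV,BrS} and, in the plane, well posedness in $W^{1,q}$ for $q$ in a neighborhood of $[4/3,4]$ \cite{MW}. The constants in these results depend on the Lipschitz character.

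Dur\'an and L\'opez Garc\'\i a \cite{DL} asked what remains of the theory in H\"older $\a$ domains, and in which Hilbert spaces \eqref{stokes} is well posed there. They constructed weighted right inverses of the divergence. For a model cusp with $\a>1/2$ and $\ff\in H^{-1}$ they deduced that $d^{1-\a}p\in L^2$, and hence that $p\in L^r$ for $r<2/(3-2\a)$. Weighted right inverses were afterwards obtained in much greater generality \cite{DMRT,L,LO}. This approach uses only that $\nabla p\in H^{-1}$, and so it gives nothing better when the force is smooth. As far as we know, it was open whether the pressure produced by a smooth force in a planar H\"older domain is always integrable.

We show that the pressure behaves much better than the divergence operator suggests, and we find its exact integrability. Let $0<\a<1$, $0\le\b\le\a$ and $q\ge2$. By Theorems \ref{pressure} and \ref{sharp}, the estimate
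\begin{equation}\label{main}
\|p\|_{L^q(\o)}\le C\|d^\b\ff\|_{L^2(\o)}
\end{equation}
holds in every planar H\"older $\a$ domain if and only if
\begin{equation}\label{range}
q<2+2\a\qquad\text{and}\qquad q\le\frac{2(1+\a)}{1-\a+2\b}.
\end{equation}
The choice $\b=\a$, $q=2$ gives well posedness in the standard space $H_0^1(\o)^2\times L^2_0(\o)$, however small $\a$ is. The second condition in \eqref{range} is already imposed by forces which are gradients and do not move the fluid. The first one has a different origin: a flow around a sharp edge creates a large pressure, which narrow cavities transmit to a comparatively large area.

The proof depends on a regularity theorem for the velocity which holds whenever the boundary is locally the graph of a continuous function. For $\ff\in L^2$ and $s<1/2$ we prove
$$
\|\nabla\uu\|_{H^s(\R^2)}+\|d^{-s}\nabla\uu\|_{L^2(\o)}
\le C\|\nabla\uu\|_{L^2(\o)}^{1-s}\|\ff\|_{L^2(\o)}^s ,
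$$
and we deduce well posedness in $W^{1,q}_0$ for $4/3<q<4$ (Theorems \ref{velocity} and \ref{Lq}). Thus only the endpoints of the ranges common to all Lipschitz domains are lost.

Our starting point is Savar\'e's comparison of a variational solution with its translates \cite{Sa}. In a Lipschitz domain one may translate in an open cone of directions. In a H\"older domain that method loses regularity (see \cite{Ts}), and for a continuous graph only one direction is available. The main new step is to recover the other direction from the equation, with constants independent of the graph. We also use a Saint-Venant decay estimate of classical type (see \cite{KO}) and a real variable theorem of Shen \cite{Sh}. The argument is two dimensional. In higher dimensions we obtain $p\in L^2$ only for $\a>2/3$, and we do not know the optimal result.

Section \ref{prelim} contains the estimates above a graph. The velocity is treated in Section \ref{secvel} and the pressure in Section \ref{secpres}. In Section \ref{secsharp} we construct a domain which shows that all the ranges are optimal. Section \ref{secapp} contains the applications. The proof of a technical lemma is given in the Appendix.

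\section{Preliminaries and estimates in epigraphs}\label{prelim}

Points of the plane are written $z=(x,y)$. A norm without subscript is an $L^2$ norm, $g_E$ is the mean of $g$ over $E$, and $B_r$ is the disc of radius $r$ about the origin. We write $a\lesssim b$ for $a\le Cb$. Velocities and forces are extended by zero outside $\o$. We set $\cu\psi=(\psi_y,-\psi_x)$, so that $|\nabla\cu\psi|=|\nabla^2\psi|$.

An \emph{epigraph} is a set $D=\{y>\varphi(x)\}$ with $\varphi:\R\to\R$ continuous. A \emph{chart} of $\o$ is a rectangle $U=(-A,A)\times(-B,B)$, in suitable Cartesian coordinates, such that $\o\cap U=D\cap U$ for an epigraph with $|\varphi|\le B/4$. The bounded domain $\o$ has \emph{continuous boundary} if $\partial\o$ is covered by finitely many rectangles $\frac12U$ with $U$ a chart. It is a \emph{H\"older $\a$ domain} if moreover the functions $\varphi$ are H\"older continuous with exponent $\a$. We do not assume that $\o$ is simply connected.

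A function $w\in H^2(U)$, with $U$ open, is called \emph{clamped} if it vanishes a.e.\ in $U\setminus D$. Translating upwards and mollifying, we see that then $\chi w\in H^2_0(D)$ for all $\chi\in C_0^\infty(U)$. In particular $w$ and $\nabla w$ have zero trace on every vertical segment in $U\setminus D$. The complement of $D$ contains the downward ray from each of its points. We can therefore apply to $w$ and $\nabla w$ the Poincar\'e inequality for functions vanishing on a segment, with constants independent of $\varphi$.

Hardy's inequality holds in simply connected planar domains \cite{A}. By a partition of unity, if $\o$ has continuous boundary then
\begin{equation}\label{hardy}
\|v/d\|\le C\|\nabla v\|\qquad\forall v\in H^1_0(\o).
\end{equation}
We write $L^2(\o,\b)$ for the space with norm $\|d^\b f\|$. By \eqref{hardy} it is contained in $H^{-1}(\o)$ for $\b\le1$. Let $V_q$ be the closure in $W^{1,q}$ of the divergence free fields in $C_0^\infty(\o)^2$, and put $V=V_2$.

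\begin{lemma}\label{stream}
Let $\o$ have continuous boundary and $1<q<\infty$. Let $\vv\in W^{1,q}(\R^2)^2$ be divergence free and vanish a.e.\ outside $\o$. Then $\vv=\cu\psi$ with $\psi$ locally constant on $\R^2\setminus\o$, and $\vv\in V_q$.
\end{lemma}

\begin{proof}
There is a continuous stream function $\psi\in W^{2,q}_{loc}(\R^2)$. It is constant below the graph in each chart. Hence it is locally constant on $\R^2\setminus\o$, and it takes finitely many values there. Choose a smooth $\widetilde\psi$ which equals $\psi$ on $\R^2\setminus\o$ and is locally constant near this set. Then $\cu\widetilde\psi\in C_0^\infty(\o)^2$. A partition of unity, upward translations and mollification approximate $\psi-\widetilde\psi$ in $W^{2,q}$ by functions in $C_0^\infty(\o)$.
\end{proof}

The solution of \eqref{stokes} is the unique $\uu\in V$ such that $\int\nabla\uu:\nabla\vv=\langle\ff,\vv\rangle$ for all $\vv\in V$. The pressure $p\in L^2_{loc}(\o)$ is determined up to a constant. We use the standard interior estimates for the Stokes and biharmonic equations without further comment.

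In the rest of this section $D$ is an arbitrary epigraph and $d$ is the distance to $\R^2\setminus D$. We consider $w\in H^2_0(D)$ and $G\in L^2(\R^2)^2$ such that
\begin{equation}\label{bih}
\int\nabla^2w:\nabla^2\zeta=\int G\cdot\nabla\zeta\qquad\forall\zeta\in H^2_0(D).
\end{equation}
Put $w_t(x,y)=w(x,y-t)$ and $Q_r=(-r,r)^2$. The next lemma says that a solution which is almost independent of $y$ has no more energy near the boundary than it would have near a straight wall.

\begin{lemma}\label{layer}
There is an absolute constant $C_0$, and for each $0<\theta<1/4$ a constant $C_\theta$ depending only on $\theta$, such that \eqref{bih} and $0\notin D$ imply
$$
\int_{Q_1\cap\{d<\theta\}}|\nabla^2w|^2\le C_0\theta\int_{Q_4}|\nabla^2w|^2
+C_\theta\int_{Q_4}\Bigl(|G|^2+\int_0^1|\nabla^2(w-w_t)|^2dt\Bigr).
$$
\end{lemma}

\begin{proof}
Fix $\theta$. Suppose that the inequality fails with $C_\theta=n$ for $D_n$, $w^n$, $G_n$, and normalize so that $\int_{Q_4}|\nabla^2w^n|^2=1$. Then the last integral tends to zero, while the left hand side exceeds $C_0\theta$. By the Poincar\'e inequality $w^n$ is bounded in $H^2(Q_4)$. Along a subsequence, $w^n\to w$ weakly in $H^2(Q_4)$ and strongly in $L^2(Q_4)$, and $\overline{Q_4}\setminus D_n$ converges in the Hausdorff distance to a compact set $K$.

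The matrix $\nabla^2w$ does not depend on $y$, and so $w=W(x)+c_1y+c_2xy+c_3y^2$. Since $w$ and $\nabla w$ vanish on $\{0\}\times(-4,0)$, we have $c_1=c_2=c_3=0$. Consider the compact set
$$
X=\{x\in[-3,3]:(x,y)\in K\text{ for some }y\ge-3\},
$$
which contains $0$. If $x\in X$, then $w^n$ and $\nabla w^n$ vanish on segments $\{x_n\}\times(-4,-7/2)$ with $x_n\to x$. Hence $W(x)=W'(x)=0$. If $x\in(-3,3)\setminus X$, a fixed neighborhood of $(x,0)$ lies in $D_n$ for large $n$. Hence $W''''=0$ near $x$.

A cubic polynomial with two double zeros vanishes. Therefore $W=0$ on $[x_-,x_+]$, where $x_-=\min X$ and $x_+=\max X$. On $(x_+,3)$ the function $W''$ is affine and has $L^2$ norm at most one, so it is bounded by an absolute constant if $x_+\le2$. The same holds on the left. Consequently
\begin{equation}\label{quad}
|W(x)|\le C\dist(x,[x_-,x_+])^2\qquad\text{for }|x|\le2 .
\end{equation}

Let $E_n$ be the $\theta$-neighborhood of $Q_1\cap\{d_n<\theta\}$. Testing \eqref{bih} with $\eta^4w^n$, where $\eta$ is a cutoff supported in $E_n$, gives the Caccioppoli inequality
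$$
\int_{Q_1\cap\{d_n<\theta\}}|\nabla^2w^n|^2\le C\theta^{-4}\int_{E_n}|w^n|^2+o(1).
$$
For large $n$ we have $E_n\subset Q_2\cap\{\dist(x,X)\le3\theta\}$. By \eqref{quad}, the integral of $W^2$ over this set is at most $C\theta^5$. So the upper limit of the left hand side is at most $C_1\theta$, with $C_1$ absolute. This is a contradiction if $C_0>C_1$.
\end{proof}

\begin{theorem}\label{epi}
Let $0<s<1/2$. In any epigraph, \eqref{bih} implies
$$
\|\nabla^2w\|_{\dot H^s(\R^2)}+\|d^{-s}\nabla^2w\|_{L^2(D)}\le C\|\nabla^2w\|^{1-s}\|G\|^s,
$$
where $C$ depends only on $s$.
\end{theorem}

\begin{proof}
The class of epigraphs and the inequality are invariant under dilations. We may thus assume $\|\nabla^2w\|=\|G\|=1$. For $t>0$ we have $w_t\in H^2_0(D)$ and $\|\nabla^2w_t\|=\|\nabla^2w\|$. Therefore
\begin{equation}\label{vertical}
\|\nabla^2(w-w_t)\|^2=2\int\nabla^2w:\nabla^2(w-w_t)=2\int G\cdot\nabla(w-w_t)\le2t .
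\end{equation}

Put $e(h)=\int_{\{d<h\}}|\nabla^2w|^2$. For $h\le1$ take a maximal $h/2$-separated set $\{z_i\}$ in $\R^2\setminus D$. The squares $z_i+Q_h$ cover $\{d<\theta h\}$. The squares $z_i+Q_{4h}$ have bounded overlap and lie in $\{d<6h\}$. We apply Lemma \ref{layer}, rescaled, in each of them, add, and use \eqref{vertical}. This gives
$$
e(\theta h)\le C\theta\,e(6h)+C_\theta(h^2+h),
$$
with $C$ absolute. Fix $s<\sigma<1/2$ and choose $\theta$ such that $C\theta\le(\theta/6)^{2\sigma}$. Since $e\le1$, iteration yields
\begin{equation}\label{decay}
e(h)\lesssim h^{2\sigma}\qquad\text{for all }h>0 .
\end{equation}
The weighted estimate follows by summing over dyadic values of $d$.

Interior estimates on a Whitney covering, together with \eqref{decay}, give for $h\le1$
$$
\int_{\{d>h\}}|\nabla^3w|^2\lesssim\int_{\{d>h/2\}}d^{-2}|\nabla^2w|^2+\|G\|^2\lesssim h^{2\sigma-2}.
$$
Thus, for any vector $\xi$ of length $h\le1$,
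$$
\|\nabla^2w(\cdot+\xi)-\nabla^2w\|^2\lesssim e(4h)+h^2\int_{\{d>h\}}|\nabla^3w|^2\lesssim h^{2\sigma}.
$$
As $\sigma>s$, this bounds the $\dot H^s$ seminorm.
\end{proof}

We will localize as follows. Let $U$ be a disc or a rectangle which contains a vertical segment of $\R^2\setminus D$. Let $w\in H^2(U)$ be clamped and satisfy $\int\nabla^2w:\nabla^2\zeta=\int\ff\cdot\cu\zeta$ for $\zeta\in C_0^\infty(D\cap U)$. Take $\chi\in C_0^\infty(U)$ and $\zeta\in H^2_0(D)$. We test the equation with $\chi\zeta$, and integrate by parts once in the commutator terms containing $\nabla^2\zeta$. Since $\|\zeta\|_{H^1(U)}\lesssim\|\nabla\zeta\|$, we obtain
\begin{equation}\label{local}
\Bigl|\int\nabla^2(\chi w):\nabla^2\zeta\Bigr|\le M\|\nabla\zeta\|,\qquad
M\lesssim\|\ff\|_{L^2(U)}+\|\nabla^2w\|_{L^2(U)} .
\end{equation}
By the Riesz representation theorem, $\chi w$ satisfies \eqref{bih} with $\|G\|\le M$. The constant depends only on $U$, $\chi$ and the length of the segment.

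\begin{corollary}\label{reverse}
Let $2<q<4$ and let $B$ be a disc. If $w\in H^2(2B)$ is clamped, and biharmonic in $D\cap2B$, then
$$
\bigl(|\nabla^2w|^q\bigr)_B^{1/q}\le C\bigl(|\nabla^2w|^2\bigr)_{2B}^{1/2},
$$
where $C$ depends only on $q$.
\end{corollary}

\begin{proof}
We may take $B=B_1$. If $B_{3/2}\subset D$, this is an interior estimate. Otherwise $B_2\setminus D$ contains a vertical segment of length $1/2$. We then use \eqref{local}, Theorem \ref{epi} and the embedding $H^{1-2/q}(\R^2)\subset L^q(\R^2)$.
\end{proof}

\section{The velocity in domains with continuous boundary}\label{secvel}

\begin{theorem}\label{velocity}
Let $\o\subset\R^2$ be a bounded domain with continuous boundary and $0<s<1/2$. For $\ff\in L^2(\o)^2$ the solution of \eqref{stokes} satisfies
\begin{equation}\label{vel1}
\|\nabla\uu\|_{H^s(\R^2)}+\|d^{-s}\nabla\uu\|\le C\|\nabla\uu\|^{1-s}\|\ff\|^s .
\end{equation}
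If $0\le\b<1-s$ and $\ff\in L^2(\o,\b)^2$, then
\begin{equation}\label{vel2}
\|\nabla\uu\|_{H^s(\R^2)}+\|d^{-s}\nabla\uu\|\le C\|d^\b\ff\| .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma \ref{stream}, in each chart $U$ we have $\uu=\cu w$ with $w$ clamped. Take $\chi\in C_0^\infty(U)$ equal to one on $\frac12U$. On its support the distances to the complements of $\o$ and $D$ are comparable. Since $\|\nabla\uu\|\lesssim\|\ff\|$, \eqref{local} and Theorem \ref{epi} give \eqref{vel1} near the boundary. Away from the boundary it follows from the interior $H^2$ estimate by interpolation.

For \eqref{vel2}, let $\ff_j$ be the restriction of $\ff$ to $\{2^{-j-1}<d\le2^{-j}\}$ and let $\uu_j$ be the corresponding solution. The relevant indices $j$ are bounded below. If $\|d^\b\ff\|=1$, then $\|\ff_j\|\lesssim2^{j\b}$, and $\|\nabla\uu_j\|\lesssim2^{-j(1-\b)}$ by \eqref{hardy}. The right hand side of \eqref{vel1} for $\uu_j$ is thus at most $C2^{-j(1-\b-s)}$, which is summable.
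\end{proof}

We next use the following consequence of \cite[Theorem 3.1]{Sh}. Let $T$ be a bounded linear operator on $L^2(\R^2)$ and let $q_0>2$. Suppose that
\begin{equation}\label{shen}
\bigl(|TF|^{q_0}\bigr)_B^{1/q_0}\le C\bigl(|TF|^2\bigr)_{2B}^{1/2}
\end{equation}
for every disc $B$ and every $F$ vanishing on $3B$. Then $T$ is bounded on $L^q$ for $2<q<q_0$. The same holds for matrix valued functions.

\begin{theorem}\label{Lq}
Let $\o\subset\R^2$ be a bounded domain with continuous boundary and $4/3<q<4$. For every $F\in L^q(\o)^{2\times2}$ there is a unique divergence free $\uu\in W^{1,q}_0(\o)^2$ which solves \eqref{stokes} with $\ff=-\di F$ in the sense of distributions. Moreover,
$$
\|\nabla\uu\|_{L^q(\o)}\le C\|F\|_{L^q(\o)} .
$$
\end{theorem}

\begin{proof}
For $q=2$ the map $T:F\mapsto\nabla\uu$ is the orthogonal projection of $L^2(\R^2)^{2\times2}$ onto $\nabla V$. We check \eqref{shen} for any $q_0<4$ and any disc $B$ which meets $\o$.

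If $B$ is small, $2B$ lies in $\o$ or in a chart, and we use an interior estimate or Corollary \ref{reverse}. If the radius of $B$ exceeds the diameter of $\o$, then $\o\subset3B$ and $TF=0$. The remaining discs are covered by a bounded number of small ones. Hence $T$ is bounded on $L^q$ for $2\le q<4$. Being self-adjoint, it is also bounded for $4/3<q\le2$. Existence follows by approximating $F$ and using Lemma \ref{stream}.

For uniqueness, let $\uu$ solve the homogeneous problem, and let $\vv$ be the solution with datum $F\in C_0^\infty$. By Lemma \ref{stream}, $\uu\in V_q$ and $\vv\in V_{q'}$. Each can therefore be used as a test field for the other, and $\int F:\nabla\uu=\int\nabla\vv:\nabla\uu=0$. Thus $\uu=0$.
\end{proof}

\section{The pressure in H\"older $\a$ domains}\label{secpres}

In this section $\o$ is a H\"older $\a$ domain with $0<\a<1$, and $d\,\ff\in L^2$. We put
$$
F=d\,|\ff|,\qquad N=|\nabla\uu|+F .
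$$
Let $R\subset\o$ be an open rectangle with sides comparable to $h$. It may touch the boundary. By \eqref{stokes} and \eqref{hardy}, $\|\nabla p\|_{H^{-1}(R)}\lesssim\|N\|_{L^2(R)}$. Since the divergence has a bounded right inverse in $R$, we have $\|p-p_R\|_{L^2(R)}\lesssim\|N\|_{L^2(R)}$. Hence
\begin{equation}\label{rect}
|p_Q-p_R|\lesssim h^{-1}\|N\|_{L^2(R)}\qquad\text{if }Q\subset R,\quad|Q|\gtrsim h^2 .
\end{equation}

A cavity of width $h$ can have depth $h^\a$, so that $h^{\a-1}$ rectangles are needed to reach its bottom. The following lemma shows that the velocity contributes only through the first of them. Its hypotheses refer to a chart, and all the sets involved are assumed to lie in that chart.

\begin{lemma}\label{column}
Let $I$ be an interval of length at most $h\le1$, with $\varphi\ge b$ at both endpoints, and put $S=\{x\in I,\ \varphi(x)<y<b\}$. Let $J\subset I$ be an open interval of length $h/2$, and let $b'\le b$ be such that $\varphi\le b'$ on $J$. Then the squares $Q=J\times(b,b+h/2)$ and $Q'=J\times(b',b'+h/2)$ satisfy
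$$
|p_Q-p_{Q'}|\lesssim h^{-1}\|N\|_{L^2(I\times(b-h,b+h))}+h^{(\a-3)/2}\|F\|_{L^2(S)} .
$$
\end{lemma}

\begin{proof}
For $j\ge0$ let $S_j=S\cap\{b-(j+1)h<y<b-jh\}$. At most $Ch^{\a-1}$ of these sets are nonempty. We join $Q$ to $Q'$ by a vertical chain of rectangles and apply \eqref{rect}. By the Schwarz inequality, $\sum_j\|F\|_{L^2(S_j)}\lesssim h^{(\a-1)/2}\|F\|_{L^2(S)}$. It is thus enough to prove
\begin{equation}\label{sv}
\sum_j\|\nabla\uu\|_{L^2(S_j)}\lesssim\|\nabla\uu\|_{L^2(S_0)}+h^{(\a-1)/2}\|F\|_{L^2(S)} .
\end{equation}

Write $\uu=\cu w$ with $w$ clamped. Split $w=w'+w''$, where $w'\in H^2_0(S)$ solves $\int\nabla^2w':\nabla^2\zeta=\int\ff\cdot\cu\zeta$ for all $\zeta\in H^2_0(S)$. By \eqref{hardy}, $\|\nabla^2w'\|\lesssim\|F\|_{L^2(S)}$. The contribution of $w'$ to \eqref{sv} is then controlled by the Schwarz inequality.

Let $\eta(y)$ be a cutoff equal to one for $y\le b-(j+1)h$ and vanishing for $y\ge b-(j+\frac12)h$. The sides of the strip over $I$ lie outside $\o$ below the height $b$. Hence the restriction of $\eta w''$ to $S$ belongs to $H^2_0(S)$, and $\int_S\nabla^2w'':\nabla^2(\eta w'')=0$. Put $E_j=\sum_{i\ge j}\|\nabla^2w''\|^2_{L^2(S_i)}$. The Poincar\'e inequality on horizontal segments gives
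$$
E_{j+1}\le C\int_{S_j}|\nabla^2w''|\Bigl(\frac{|\nabla w''|}h+\frac{|w''|}{h^2}\Bigr)\le C(E_j-E_{j+1}).
$$
So $E_j$ decays geometrically, and $E_0\lesssim\|\nabla^2w''\|^2_{L^2(S_0)}$. This proves \eqref{sv}.
\end{proof}

\begin{theorem}\label{pressure}
Let $\o\subset\R^2$ be a H\"older $\a$ domain, $0<\a<1$. Let $0\le\b\le\a$ and $q\ge2$ satisfy \eqref{range}. For every $\ff\in L^2(\o,\b)^2$, problem \eqref{stokes} has a unique solution $(\uu,p)\in H^1_0(\o)^2\times L^q_0(\o)$, and
$$
\|\uu\|_{H^1_0(\o)}+\|p\|_{L^q(\o)}\le C\|d^\b\ff\|_{L^2(\o)} .
$$
In particular this holds for $\b=\a$ and $q=2$, and for $\b=0$ and $2\le q<2+2\a$.
\end{theorem}

\begin{proof}
Only the bound on $p$ has to be proved. Assume $\|d^\b\ff\|=1$, and normalize $p$ for the moment to have mean zero on a fixed interior disc. Conditions \eqref{range} say that
\begin{equation}\label{range2}
\frac{1+\a}q>\frac12,\qquad\frac{1+\a}q\ge\b+\frac{1-\a}2>\b .
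\end{equation}
So we can fix $0<s<\min(1/2,1-\b)$ with $(1+\a)/q>1-s$. By \eqref{vel2},
\begin{equation}\label{input}
\|\nabla\uu\|_{H^s(\R^2)}+\|d^{-s}N\|\lesssim1 .
\end{equation}
Interior estimates bound $p$ in $L^q$ on compact subsets of $\o$. It remains to bound it in $\o\cap\frac12U$ for a chart $U$.

\medskip
\emph{Step 1: a chain of squares.} Let $h_k=2^{-k}h_0$, with $h_0$ small compared with the size of the chart. Define the continuous functions
$$
\varphi_k(x)=\min\bigl\{\max_{\overline J}\varphi\ :\ J\text{ an open interval},\ |J|=h_k,\ x\in\overline J\bigr\}.
$$
Then $\varphi\le\varphi_{k+1}\le\varphi_k\le\varphi+Ch_k^\a$, and $d\le h_k$ at the point $(x,\varphi_k(x))$.

Fix $z=(x,y)\in\o\cap\frac12U$ and choose minimizing intervals $J_k$. Set
$$
y_k=\max(y,\varphi_k(x)),\qquad R_k=J_k\times(y_k,y_k+h_k)\subset\o,\qquad P_k=p_{R_k}.
$$
Let $m$ be the first index with $h_m\le d(z)/8$. Then $y_m=y$ and $h_m$ is comparable to $d(z)$. A vertical rectangle of fixed width joins $R_0$ to a fixed compact subset of $\o$, so $|P_0|\lesssim1$.

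Let $N_k$ and $F_k$ be the restrictions of $N$ and $F$ to $\{d<12h_k\}$, and define
\begin{align*}
\sigma_k(z)&=h_k^{-1}\|N_k\|_{L^2(B(z,4h_k))},\\
A_k(x)&=h_k^{-1}\sup_{t\in\R}\|\nabla\uu\|_{L^2(B((x,t),4h_k))},\\
M_k(x)&=h_k^{(\a-3)/2}\|F_k\|_{L^2((x-4h_k,x+4h_k)\times\R)} .
\end{align*}
We claim that, for $k<m$,
\begin{equation}\label{increment}
|P_k-P_{k+1}|\lesssim\sigma_k(z)+\one_{\{y<\varphi_k(x)\}}\bigl(A_k(x)+M_k(x)\bigr).
\end{equation}

The intervals $\overline J_k$ and $\overline J_{k+1}$ both contain $x$. Hence $R_k$ and $J_{k+1}\times(y_k,y_k+h_{k+1})$ lie in a common rectangle contained in $\o$, with sides comparable to $h_k$. If $y_k-y_{k+1}\le2h_k$, two applications of \eqref{rect} give
\begin{equation}\label{short}
|P_k-P_{k+1}|\lesssim h_k^{-1}\|N\|_{L^2(B((x,y_k),4h_k))}.
\end{equation}

Suppose instead that $y_k-y_{k+1}>2h_k$. Then $y_k=\varphi_k(x)$. Put $b=y_k-h_k$ and let $I$ be the component of $\{\varphi<b\}$ containing $x$. It contains $J_{k+1}$, because $\varphi\le y_{k+1}<b$ on $\overline J_{k+1}$. Its length is at most $h_k$, because $b<\varphi_k(x)$. We pass from $R_k$ to $J_{k+1}\times(b,b+h_{k+1})$ as before, and from there to $R_{k+1}$ by Lemma \ref{column}. Since $d\le h_k$ on the set $S$ of that lemma, we obtain \eqref{short} with the additional term $M_k(x)$.

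If $y\ge\varphi_k(x)$, we are in the first case, with $y_k=y$ and $d(z)<8h_k$. The right hand side of \eqref{short} is then $\sigma_k(z)$. If $y<\varphi_k(x)$, the disc in \eqref{short} lies in $\{d\le5h_k\}$, and the right hand side is at most $A_k(x)+M_k(x)$. This proves \eqref{increment}. Consequently
\begin{equation}\label{pointwise}
|p(z)|\lesssim1+|p(z)-P_m|+\sum_k\sigma_k(z)
+\sum_k\one_{\{0<y-\varphi(x)<Ch_k^\a\}}\bigl(A_k(x)+M_k(x)\bigr).
\end{equation}

\medskip
\emph{Step 2: the local terms.} Take a Whitney covering of $\o$ by discs $B^i$ of radii $r_i$, enlarged so that each $z$ and its square $R_m$ lie in one of them. By the Sobolev--Poincar\'e inequality and the interior estimate for $\nabla p$,
$$
\int|p-P_m|^q\lesssim\sum_i\bigl(r_i^{2/q}\|\nabla p\|_{L^2(B^i)}\bigr)^q\lesssim\|d^{2/q-1}N\|^q\lesssim1 .
$$
Here we used $q\ge2$, $1-2/q<s$ and \eqref{input}.

By \eqref{input} we also have $\|N_k\|\lesssim h_k^s$. Thus $\|\sigma_k\|_{L^2}\lesssim h_k^s$ and $\|\sigma_k\|_{L^\infty}\lesssim h_k^{s-1}$. It follows that $\|\sigma_k\|_{L^q}\lesssim h_k^{s-1+2/q}$, which is summable.

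\medskip
\emph{Step 3: the cavities.} The function $g(x)=\|\nabla\uu(x,\cdot)\|_{H^s(\R)}$ is bounded in $L^2(\R)$ by \eqref{input}. The one dimensional Sobolev and H\"older inequalities give
$$
A_k(x)^2\lesssim h_k^{2s-2}\int_{x-4h_k}^{x+4h_k}g^2 .
$$
Interpolating between the resulting $L^2$ and $L^\infty$ bounds, we find
$$
h_k^{\a/q}\|A_k\|_{L^q(\R)}\lesssim h_k^{s-1+(1+\a)/q}.
$$
The exponent is positive, so the terms with $A_k$ in \eqref{pointwise} are summable in $L^q$.

Finally let $\gamma_k=h_k^{\b-1}\|F_k\|$. As $\b<1$, we have $\sum\gamma_k^2\lesssim\|d^\b\ff\|^2=1$. The same interpolation and \eqref{range2} give
$$
h_k^{\a/q}\|M_k\|_{L^q(\R)}\lesssim\gamma_k\,h_k^{(1+\a)/q-\b-(1-\a)/2}\lesssim\gamma_k .
$$
For a decreasing geometric sequence $t_k$ and numbers $\mu_k\ge0$, Young's inequality for sequences yields
$$
\int_0^\infty\Bigl(\sum_k\mu_k\one_{\{t<t_k\}}\Bigr)^qdt\le\sum_jt_j\Bigl(\sum_{k\le j}\mu_k\Bigr)^q\lesssim\sum_kt_k\mu_k^q .
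$$
We apply this with $t_k=Ch_k^\a$ and $\mu_k=M_k(x)$, and integrate in $x$. The sum of the terms with $M_k$ has $L^q$ norm at most $C(\sum\gamma_k^q)^{1/q}\lesssim1$. This bounds $p$ in $L^q(\o)$, and we conclude by subtracting its mean.
\end{proof}

\section{A domain with an internal spike and optimality}\label{secsharp}

The example is a perturbation of the flow around the edge of the slit $\Gamma=\{0\}\times(-\infty,0]$. We use polar coordinates $x=r\sin\vartheta$, $y=r\cos\vartheta$, with $|\vartheta|<\pi$. The functions
$$
\psi_0=r^{3/2}\cos^3\frac\vartheta2,\qquad\psi_1=r^{1/2}\cos^3\frac\vartheta2
$$
are biharmonic outside $\Gamma$, because
$$
\Delta\psi_0=\tfrac32r^{-1/2}\cos\frac\vartheta2,\qquad\Delta\psi_1=-\tfrac12r^{-3/2}\cos\frac{3\vartheta}2 .
$$
The field $\cu\psi_0$ is a Stokes flow with zero force. Its pressure is $p_0=\pm\frac32r^{-1/2}\sin(\vartheta/2)$, and the sign will not matter. On the faces of the slit this pressure is large, whereas $\nabla^2\psi_0$ vanishes. We can therefore thicken the slit and dig cavities in it while hardly disturbing the flow.

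Fix a radial $\chi\in C_0^\infty(B_1)$ equal to one on $B_{1/2}$, and put $\chi_r=\chi(\cdot/r)$. For $\psi\in H^2(B_r)$ vanishing on $\Gamma$ together with its gradient, define
$$
\Lambda_r(\psi)=\int\bigl(\Delta\psi\,\Delta(\chi_r\psi_1)-\Delta(\chi_r\psi)\,\Delta\psi_1\bigr).
$$
The integrand vanishes on $B_{r/2}$. By scaling and Green's formula,
$$
\Lambda_r(\psi_0)=-\frac32\int_{-\pi}^\pi\cos^3\frac\vartheta2\Bigl(\cos\frac\vartheta2+\cos\frac{3\vartheta}2\Bigr)d\vartheta=-\frac{3\pi}2 .
$$
We measure the coefficient of $\psi_0$ in $\psi$, and the remainder, by
$$
c(r)=-\frac2{3\pi}\Lambda_r(\psi),\qquad\rho(r)=r^{-1/2}\|\nabla^2(\psi-c(r)\psi_0)\|_{L^2(B_r)} .
$$
The Poincar\'e inequality gives, for every $c\in\R$,
\begin{equation}\label{best}
|c(r)-c|+\rho(r)\lesssim r^{-1/2}\|\nabla^2(\psi-c\psi_0)\|_{L^2(B_r)} .
\end{equation}

For small $\theta$ let $\eta_\theta(\vartheta)$ be an even cutoff, equal to one for $|\vartheta|\ge\pi-2\theta$ and supported in the sector $T_\theta=\{|\vartheta|\ge\pi-3\theta\}$. On $T_\theta$ we have $|\nabla^j\eta_\theta|\lesssim(\theta r)^{-j}$ and $|\nabla^j\psi_0|\lesssim\theta^{3-j}r^{3/2-j}$ for $j\le2$. Hence
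\begin{equation}\label{thin}
\|\eta_\theta\psi_0\|_{H^2(B_2)}+\|\nabla^2\psi_0\|_{L^2(T_\theta\cap B_2)}\lesssim\theta^{3/2}.
\end{equation}

\begin{lemma}\label{step}
There are absolute constants $0<\tau<1/8$, $\theta_*>0$ and $C$ with the following property. Let $\theta\le\theta_*$, and let $D$ be an epigraph disjoint from $\Gamma$ with $B_1\setminus D\subset\{|x|\le-\theta y\}$. Let $\psi\in H^2(B_1)$ be even in $x$, clamped, and biharmonic in $D\cap B_1$. Then
$$
\rho(\tau)\le\tfrac14\rho(1)+C\theta^{3/2}|c(1)|,\qquad
|c(\tau)-c(1)|\le C\theta^{3/2}\bigl(\theta^{3/2}|c(1)|+\rho(1)\bigr).
$$
\end{lemma}

The proof is given in the Appendix.

\begin{theorem}\label{sharp}
For each $0<\a<1$ there is a simply connected H\"older $\a$ domain $\o\subset\R^2$ with the following properties.
\begin{enumerate}
\item For some $\ff\in C^\infty(\overline\o)^2$ we have $p\notin L^{2+2\a}(\o)$ and $\nabla\uu\notin L^4(\o)$.
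\item If \eqref{main} holds for some $\b\ge0$ and $q\ge2$, then \eqref{range} holds.
\end{enumerate}
In particular, Theorem \ref{velocity} fails for $s=1/2$. The estimate of Theorem \ref{Lq} fails for $q=4$ and, by duality, for $q=4/3$.
\end{theorem}

\begin{proof}
\emph{The domain.} For a large $k_0$ and $k\ge0$ put
$$
r_k=\tau^k,\qquad\theta_k=(k+k_0)^{-1/2},\qquad a_k=\theta_kr_k .
$$
Let $\phi$ be the even continuous function which is affine on each $[a_{k+1},a_k]$, with $\phi(0)=0$, $\phi(a_k)=-r_k$, and $\phi(x)=\max(-x/\theta_0,-4)$ for $x\ge a_0$. On $[a_k,a_{k-1}]$ its slope is at most $1/\theta_k$ in absolute value. Hence $\phi'$ belongs to every $L^q$, $q<\infty$, and $\phi$ is H\"older $\a$. Define
$$
\varphi(x)=\phi(x)-\sum_{k\ge1}a_k^\a\Bigl(1-\Bigl|\frac{2|x|}{a_k}-3\Bigr|\Bigr)_+,
\qquad\o=\{|x|<4,\ \varphi(x)<y<4\}.
$$
The terms of the sum have the disjoint supports $\{a_k\le|x|\le2a_k\}$, and their H\"older $\a$ seminorms are uniformly bounded. So $\o$ is a H\"older $\a$ domain. By construction
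$$
B_2\setminus\o\subset\{|x|\le-\theta_0y\},\qquad B_{r_k}\setminus\o\subset\{|x|\le-\theta_ky\}.
$$

\emph{The flow.} Take $\ff=-\Delta\cu(\chi_2\psi_0)+\nabla(\chi_2p_0)$ in $\o$. This field vanishes in $B_1$. It is smooth on $\overline\o$, because $\overline\o$ meets $\Gamma$ only at the origin. The velocity is $\uu=\cu\psi$, where $\psi$ is the orthogonal projection of $\chi_2\psi_0$ onto $H^2_0(\o)$ for the norm $\|\nabla^2\cdot\|$. By symmetry $\psi$ is even in $x$, and we can take $p$ odd.

Comparing with $(1-\eta_{\theta_0})\chi_2\psi_0\in H^2_0(\o)$ and using \eqref{thin}, we get $\|\nabla^2(\psi-\chi_2\psi_0)\|\lesssim\theta_0^{3/2}$. Put $c_k=c(r_k)$ and $\rho_k=\rho(r_k)$. By \eqref{best}, $|c_0-1|+\rho_0\lesssim\theta_0^{3/2}$. We claim that, if $M$ and then $k_0$ are chosen large,
\begin{equation}\label{induction}
\tfrac12\le c_k\le2,\qquad\rho_k\le M\theta_k^{3/2}\qquad\text{for all }k .
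\end{equation}
Suppose that this holds up to the index $k$, and apply Lemma \ref{step} to $r_k^{-3/2}\psi(r_k\,\cdot)$. Since $\theta_k^{3/2}\le2\theta_{k+1}^{3/2}$, we obtain $\rho_{k+1}\le(M/2+4C)\theta_{k+1}^{3/2}$, which suffices if $M\ge8C$. We also obtain $|c_{k+1}-c_k|\le C(2+M)\theta_k^3$. As $\sum\theta_k^3\lesssim k_0^{-1/2}$, the claim follows.

For large $k$, \eqref{induction} shows that the $L^2$ norm of $\nabla\uu$ on $B_{r_k}\setminus B_{r_k/2}$ is at least $cr_k^{1/2}$. Each of these annuli thus contributes at least a fixed amount to $\int|\nabla\uu|^4$, and $\nabla\uu\notin L^4$.

\medskip
\emph{The pressure in the cavities.} Let $k$ be large and write $r,\theta,a$ for $r_k,\theta_k,a_k$. Put $b=\phi(2a)\in[-2r,-r]$ and $J=(5a/4,7a/4)$. Since $a^\a/r\to\infty$, we have $\varphi\le b-a^\a/4$ on $J$, and $\varphi\le b$ on $[5a/4,\infty)$. Hence the squares
$$
Q(\ell)=(5a/4,5a/4+\ell)\times(b,b+\ell),\qquad a/2\le\ell\le4r,
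$$
lie in $\o\cap B_{r_{k-1}}$. So does $R=(-4r,4r)\times(r,2r)$, which meets $Q(4r)$ in a set of area comparable to $r^2$.

In this region $\widetilde p=p-c_{k-1}p_0$ is the pressure of a flow with zero force. By \eqref{induction}, the gradient of that flow has $L^2$ norm at most $C\theta^{3/2}r^{1/2}$. Also $\widetilde p_R=0$, because $\widetilde p$ is odd. We apply \eqref{rect} on $R$ and on a geometric sequence of squares $Q(\ell)$, and find
$$
|\widetilde p_{Q(a/2)}|\lesssim a^{-1}\theta^{3/2}r^{1/2}=\theta^{1/2}r^{-1/2}.
$$
On $Q(a/2)$ the function $p_0$ has constant sign and $|p_0|\gtrsim r^{-1/2}$. Therefore $|p_{Q(a/2)}|\gtrsim r^{-1/2}$.

Next we use Lemma \ref{column} with $I=(a,2a)$ and $h=a$. The force vanishes in this cavity. By \eqref{induction} and the pointwise bound on $\nabla^2\psi_0$,
$$
a^{-1}\|\nabla\uu\|_{L^2(I\times(b-a,b+a))}\lesssim\theta^{1/2}r^{-1/2}.
$$
So $|p_Q|\gtrsim r^{-1/2}$ for every square $Q$ of side $a/2$ in $Z_k=J\times(b-a^\a/4,b)$. By Jensen's inequality,
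$$
\int_{Z_k}|p|^{2+2\a}\gtrsim r^{-1-\a}a^{1+\a}=(k+k_0)^{-(1+\a)/2}.
$$
The sets $Z_k$ are disjoint and the series diverges. This proves (1).

\medskip
\emph{Gradient forces.} The first condition in \eqref{range} is necessary by (1). For the second, let $g=(b-y)_+$ in $\o\cap\{a<x<2a\}$ and $g=0$ in the rest of $\o$. This function is locally Lipschitz in $\o$. For $\ff=\nabla g$ the solution is $\uu=0$, $p=g-g_\o$, and
$$
\|p\|_{L^q}\gtrsim a^{\a+(1+\a)/q},\qquad\|d^\b\ff\|\lesssim a^{\b+(1+\a)/2}.
$$
Letting $k\to\infty$ in \eqref{main} gives $(1+\a)/q\ge\b+(1-\a)/2$, as required.
\end{proof}

\section{Applications to the Navier--Stokes equations and to the divergence}\label{secapp}

We first consider the evolution problem
\begin{equation}\label{ns}
\partial_t\uu-\Delta\uu+\uu\cdot\nabla\uu+\nabla p=\ff,\qquad\di\uu=0,\qquad
\uu|_{\partial\o}=0,\qquad\uu(0)=\uu_0 .
\end{equation}

\begin{corollary}
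Let $\o\subset\R^2$ be a H\"older $\a$ domain, $0<\a<1$. Let $\uu_0\in V$ and $\ff\in L^2((0,T)\times\o)^2$. Then the Leray--Hopf solution of \eqref{ns} and its pressure satisfy
$$
\uu\in L^2(0,T;H^{1+s}(\R^2)^2)\quad\text{for }s<\tfrac12,\qquad
p\in L^2(0,T;L^q(\o))\quad\text{for }q<2+2\a .
$$
\end{corollary}

\begin{proof}
Let $A$ be the Stokes operator. By \eqref{vel1} with $s=1/3$ and the Gagliardo--Nirenberg inequality, every $\vv$ in the domain of $A$ satisfies
$$
\|\vv\cdot\nabla\vv\|\le\|\vv\|_{L^6}\|\nabla\vv\|_{L^3}\lesssim\|\vv\|^{1/3}\|\nabla\vv\|^{4/3}\|A\vv\|^{1/3}.
$$
The Galerkin approximations by eigenfunctions of $A$ therefore satisfy
$$
\frac d{dt}\|\nabla\uu\|^2+\|A\uu\|^2\lesssim\|\uu\|\,\|\nabla\uu\|^4+\|\ff\|^2 .
$$
By the energy estimate and Gronwall's lemma, $A\uu$, $\uu\cdot\nabla\uu$ and $\partial_t\uu$ are bounded in $L^2((0,T)\times\o)$. These bounds pass to the limit, which is the unique Leray--Hopf solution \cite{T}. We conclude by applying Theorems \ref{velocity} and \ref{pressure}, for almost every $t$, with the force $\ff-\partial_t\uu-\uu\cdot\nabla\uu$.
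\end{proof}

By duality, Theorem \ref{pressure} also gives information on the most natural right inverse of the divergence. For $g\in\di H^1_0(\o)^2$, let $\mathcal Rg\in H^1_0(\o)^2$ be the solution of $\di\vv=g$ which minimizes $\|\nabla\vv\|$. Its definition involves neither weights nor the exponent $\a$. Nevertheless it satisfies the $L^2$ estimate obtained in \cite{DL} by a special construction.

\begin{corollary}
Let $\o\subset\R^2$ be a H\"older $\a$ domain, $0<\a<1$. Then $\mathcal R$ extends to a right inverse of the divergence on all of $L^2_0(\o)$, and
$$
\|d^{-\a}\mathcal Rg\|+\|d^{1-\a}\nabla\mathcal Rg\|\le C\|g\| .
$$
\end{corollary}

\begin{proof}
Let $(\uu,p)$ solve \eqref{stokes} with $\ff\in L^2(\o,\a)^2$. Since $p\in L^2$, we may test the equation with $\mathcal Rg$, which is orthogonal to $V$. This gives
$$
\Bigl|\int\ff\cdot\mathcal Rg\Bigr|=\Bigl|\int p\,g\Bigr|\lesssim\|d^\a\ff\|\,\|g\|,
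$$
and the first term is bounded. The field $\mathcal Rg$ solves the Stokes system with zero force and divergence $g$. The Caccioppoli inequality on a Whitney covering then bounds the second term. Finally, $\di H_0^1(\o)^2$ is dense in $L^2_0(\o)$.
\end{proof}

We close with what vertical translations alone give in higher dimensions, where we have no substitute for Lemmas \ref{layer} and \ref{column}. As before, $V$ is the closure of the divergence free test fields. We do not claim that the threshold below is optimal.

\begin{theorem}
Let $\o\subset\R^n$, $n\ge3$, be a bounded H\"older $\a$ domain with $2/3<\a<1$. For $\ff\in L^2(\o)^n$, the pressure of the solution $\uu\in V$ of \eqref{stokes} belongs to $L^2(\o)$, and $\|p-p_\o\|\le C\|\ff\|$.
\end{theorem}

\begin{proof}
In a chart where $\o=\{x_n>\varphi(x')\}$, let $\Phi_t$ be the flow of $\chi e_n$, with $\chi\ge0$ a cutoff. Then $\Phi_t(\o)\subset\o$ for $t\ge0$. Hence the Piola transform $\uu_t=(\nabla\Phi_t\,\uu/\det\nabla\Phi_t)\circ\Phi_t^{-1}$ belongs to $V$. For $0<t\le1$ we have $\|\nabla\uu_t\|^2\le(1+Ct)\|\nabla\uu\|^2$ and $\|\uu-\uu_t\|\lesssim t\|\nabla\uu\|$. Therefore
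$$
\|\nabla(\uu-\uu_t)\|^2=\|\nabla\uu_t\|^2-\|\nabla\uu\|^2+2\int\ff\cdot(\uu-\uu_t)\lesssim t\|\ff\|^2 .
$$
In the interior of $\{\chi=1\}$, $\uu_t$ is a translate of $\uu$ for small $t$. So, locally, $\nabla\uu\in L^2_{x'}(H^s_{x_n})$ for all $s<1/2$.

Take $s=(1-\a)/\a<1/2$ and $\delta=x_n-\varphi(x')$. We have $d\gtrsim\delta^{1/\a}$, and thus $d^{\a-1}\lesssim\delta^{-s}$. The fractional Hardy inequality on vertical lines gives $\|d^{\a-1}\nabla\uu\|\lesssim\|\ff\|$. Interior estimates then give $\|d^\a\nabla p\|\lesssim\|\ff\|$. It remains to apply the inequality $\|g-g_\o\|\lesssim\|d^\a\nabla g\|$, valid in H\"older $\a$ domains \cite{BoS}, to the truncations of $p$.
\end{proof}

\section{Appendix}

We use the classical expansion of a clamped plate at the tip of a slit \cite{W,K,G}. The homogeneous solutions of finite energy have degrees $3/2,2,5/2,\dots$. In degree $3/2$ there are no logarithmic terms, and the solutions are spanned by $\psi_0$ and the odd function $r^{3/2}\sin(\vartheta/2)\cos^2(\vartheta/2)$. Consequently, if $g\in H^2(B_{1/2})$ is even in $x$, is biharmonic outside $\Gamma$, and vanishes on $\Gamma$ together with its gradient, then
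\begin{equation}\label{williams}
\inf_{c\in\R}\|\nabla^2(g-c\psi_0)\|_{L^2(B_\tau)}\le C\tau^{3/4}\|\nabla^2g\|_{L^2(B_{1/2})},\qquad0<\tau<1/8 .
\end{equation}

\begin{proof}[Proof of Lemma \ref{step}]
Write $c=c(1)$, $\rho=\rho(1)$, $\eta=\eta_\theta$ and $T=T_\theta$. We first show that
\begin{equation}\label{sector}
\mu:=\|\nabla^2\psi\|_{L^2(T\cap B_{1/2})}\lesssim\theta^{3/2}|c|+\theta^{1/6}\rho .
\end{equation}
The function $e=\psi-c(1-\eta)\psi_0$ is clamped, and $\|\nabla^2e\|_{L^2(B_1)}\lesssim\rho+\theta^{3/2}|c|$ by \eqref{thin}. For $\zeta\in H^2_0(D\cap B_1)$ we have
$$
\int\nabla^2e:\nabla^2\zeta=c\int\nabla^2(\eta\psi_0):\nabla^2\zeta .
$$
So the orthogonal projection $e_1$ of $e$ onto $H^2_0(D\cap B_1)$ satisfies $\|\nabla^2e_1\|\lesssim\theta^{3/2}|c|$. The difference $e-e_1$ is clamped, and biharmonic in $D\cap B_1$. H\"older's inequality and Corollary \ref{reverse} with $q=3$ give
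$$
\|\nabla^2(e-e_1)\|_{L^2(T\cap B_{1/2})}\lesssim\theta^{1/6}\bigl(\rho+\theta^{3/2}|c|\bigr).
$$
Together with \eqref{thin}, this proves \eqref{sector}.

Let $\zeta\in C_0^\infty(B_{1/2}\setminus\Gamma)$. The Poincar\'e inequality on the circular arcs in $T$ which start at $\Gamma$ shows that
$$
\|(\theta r)^{-2}\zeta\|_{L^2(T)}+\|(\theta r)^{-1}\nabla\zeta\|_{L^2(T)}\lesssim\|\nabla^2\zeta\| .
$$
Hence $\|\nabla^2(\eta\zeta)\|\lesssim\|\nabla^2\zeta\|$. Since $(1-\eta)\zeta\in C_0^\infty(D\cap B_1)$,
$$
\Bigl|\int\nabla^2\psi:\nabla^2\zeta\Bigr|=\Bigl|\int\nabla^2\psi:\nabla^2(\eta\zeta)\Bigr|\lesssim\mu\|\nabla^2\zeta\| .
$$
Thus the projection $v$ of $\psi$ onto $H^2_0(B_{1/2}\setminus\Gamma)$, which is even, satisfies $\|\nabla^2v\|\lesssim\mu$. We apply \eqref{williams} to $g=\psi-c\psi_0-v$ and use \eqref{best}. The result is
$$
\rho(\tau)\le C\tau^{1/4}\rho+C\tau^{-1/2}\mu .
$$
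In view of \eqref{sector}, the first assertion follows by choosing $\tau$, and then $\theta_*$, small enough.

For the second assertion let $\xi=\chi_1-\chi_\tau$, which vanishes near the origin. We have $\int\Delta(\xi\psi)\Delta\psi_1=0$, because $\xi\psi\in H^2_0(D)$ and $\psi_1$ is biharmonic in $D$. Moreover $(1-\eta)\xi\psi_1\in C_0^\infty(D\cap B_1)$. Therefore
$$
\Lambda_1(\psi)-\Lambda_\tau(\psi)=\int\Delta\psi\,\Delta(\xi\psi_1)=\int_T\Delta\psi\,\Delta(\eta\xi\psi_1).
$$
Like $\psi_0$, the function $\psi_1$ vanishes to third order on $\Gamma$, and so $\|\Delta(\eta\xi\psi_1)\|\lesssim\theta^{3/2}$. On the other hand, $\|\Delta\psi\|_{L^2(T\cap B_1)}\lesssim\theta^{3/2}|c|+\rho$ by \eqref{thin}. The Schwarz inequality completes the proof.
\end{proof}

\end{document}
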